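# Uniqueness with vacuum and exponential relaxation for the Groma–Csikor–Zaiser dislocation system under applied stress

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibrahim, Jazar and Monneau proved global existence for the system $\kappa_t\kappa_x=\rho_t\rho_x$, $\rho_t=\rho_{xx}-\tau\kappa_x$, for smooth data whose first two derivatives vanish at the walls. For every stress $\tau$, we prove uniqueness in their solution class whenever $\rho^0_x-\tau\kappa^0$ is Lipschitz and piecewise monotone. The densities may vanish at points or on intervals. For arbitrary data, solutions cannot branch at a positive time. We also prove existence for all admissible continuous data, and exponential convergence of every solution to an equilibrium.

## 1. Introduction

Let $I=(-1,1)$ and $\tau\in\mathbb R$. The integrated form of the model of Groma, Csikor and Zaiser [GCZ] is
$$\kappa_t\kappa_x=\rho_t\rho_x,\qquad \rho_t=\rho_{xx}-\tau\kappa_x\qquad\text{in }I\times(0,\infty).\tag{1.1}$$
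The dislocation densities are $\theta^\pm=(\kappa_x\pm\rho_x)/2$.

Call $(\rho,\kappa)\in C(\bar I)^2$ *admissible* if $\rho(\pm1)=0$, $\kappa(\pm1)=\pm1$, and $\kappa\pm\rho$ are nondecreasing. Equivalently, $\theta^\pm$ are probability measures without atoms.

We use the notion of solution of [IJM2]. A *solution* is a pair that is continuous on $\bar I\times[0,\infty)$, is admissible at each time, and has $\rho\in C^1(I\times(0,\infty))$. It satisfies the first equation in the viscosity sense and the second in distributions.

### Known results

* Ibrahim, Jazar and Monneau [IJM2] proved that a solution exists for admissible $C^\infty(\bar I)$ data whose first and second derivatives vanish at $\pm1$. We use this theorem. They also computed a long-time profile formally.
* For $\tau=0$ the system decouples. In that case Ibrahim [I1] proved uniqueness among Lipschitz solutions satisfying $\kappa_x\ge(\rho_x^2+c^2)^{1/2}$ with $c>0$. See also the survey [EIM].
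* Well-posedness is known for a viscous regularization of (1.1) [IJM1, I2].

I know of no earlier uniqueness theorem for (1.1) with $\tau\ne0$ or with vanishing densities, and of no rigorous result on its long-time behaviour.

### New results

**Theorem 1.** A solution exists for every admissible datum. Every solution converges to a stationary solution, with
$$\|(\rho,\kappa)(t)-(\rho^\infty,\kappa^\infty)\|_\infty\le Ce^{-\gamma t},$$
where $C,\gamma>0$ depend only on $\tau$. The stationary solutions are exactly the admissible pairs with $\rho_x-\tau\kappa$ constant.

Extend $A^0=\rho^0_x-\tau\kappa^0$ to $\mathbb R$ by even reflections across the walls $1+2\mathbb Z$. We say that **(H)** holds if $A^0$ is Lipschitz and each $x_*\in\bar I$ satisfies one of the following.

* **(H1)** $\kappa^0_x\ge c>0$ in a neighbourhood of $x_*$ in $\bar I$.
* **(H2)** For some $a<x_*<b$, the function $A^0$ is monotone and nonconstant on each of $[a,x_*]$ and $[x_*,b]$.

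**Theorem 2.** Let $\tau\in\mathbb R$.

1. The solution is unique if (H) holds. It is also unique whenever $A^0$ is Lipschitz and piecewise monotone on $\bar I$, with finitely many pieces.
2. For arbitrary admissible data, two solutions that coincide at some time $t_0>0$ coincide for all $t\ge t_0$.
3. If $\tau=0$, the solution is unique for every admissible datum.

Part 1 covers all real-analytic data, and all Lipschitz densities with $\theta^++\theta^->0$ on $\bar I$. It also covers standard smooth bumps separated by vacuum. No condition beyond the definition is imposed on the solutions.

**Corollary 3.** Suppose admissible data converge uniformly to a datum whose solution is unique. Then any corresponding solutions converge uniformly on $\bar I\times[0,\infty)$. The data with a unique solution form a dense $G_\delta$ set. Every equilibrium is Lyapunov stable, and the formal profile of [IJM2] does not attract all the solutions constructed there.

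**What is not proved.** For $\tau\neq0$ and data outside part 1, I do not exclude branching at $t=0$. For smooth data, this could happen only if $\rho^0_{xx}-\tau\kappa^0_x$ changes sign infinitely often.

### Method

A direct comparison of two solutions loses a derivative and degenerates at vacuum. We absorb the lost derivative into the test function, in the spirit of the pathwise theory of Lions and Souganidis [LS]. This gives a local estimate, which we iterate along discrete backward characteristics with steps adapted to the vacuum. The argument closes with an Osgood inequality, as in [Y].

The variable $A=\rho_x-\tau\kappa$ comes from [IJM2], and the use of $\kappa_x^2-\rho_x^2$ from [I1]. Section 5 uses a two-point maximum principle of the kind introduced by Kruzhkov.

## 2. Standard tools

Write $Q_\ell(x,t)=[x-\ell,x+\ell]\times[t-\ell^2,t]$. Let $\langle\cdot\rangle_Q$ be the mean over $Q$, and $G_t$ the heat kernel. Lower bounds on $\kappa_x$ are inequalities between measures in $x$, at each fixed time.

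Let $\mathcal L$ be the class of $u\in W^{2,1}_{q,\rm loc}$, for some $q>1$, with $|u_t-u_{xx}|\le|\tau||u_x|$. Such $u$ belong to $W^{2,1}_{q,\rm loc}$ for all $q<\infty$, and obey the maximum principle and Harnack's inequality [Li]. For $u\in\mathcal L$ and $\ell\le1$ we use the following facts.

**(L1)** With the parabolic Hölder seminorm,
$$\sup_{Q_{\ell/2}}|u_x|+\ell^{1/2}[u_x]_{1/2;Q_{\ell/2}}\le C\min\{\ell^{-1}\langle|u|\rangle_{Q_\ell},\ \langle|u_x|\rangle_{Q_\ell}\}.$$

**(L2)** If $|u_x|\le M$ on $Q_\ell$, then on $Q_{\ell/2}$
$$\frac{|u_x(x,t)-u_x(y,t)|}{|x-y|}\le CM\big(\ell^{-1}+\big|\log|x-y|\big|\big),$$
$$\frac{|u(x,t)-u(x,s)|}{|t-s|}\le CM\big(\ell^{-1}+\big|\log|t-s|\big|\big).$$
This follows by splitting $u$ into a caloric function and the heat potential of a bounded function.

**(L3)** *Pointwise Schauder estimate* [AV, H]. Let $\alpha>0$ be a non-integer. Suppose $|u|\le K$ on $Q_1$, and $|u_x|\le K\varrho^\alpha$ on $Q_\varrho$ for all $\varrho\le1$. Then a caloric polynomial $\Pi$ of parabolic degree less than $\alpha+2$ satisfies
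$$|u-\Pi|+\varrho|u_x-\Pi_x|\le CK\varrho^{\alpha+2}\quad\text{on }Q_\varrho,\qquad \varrho\le1/2.$$

**(L4)** *Strong unique continuation* [EF]. Let $u\in\mathcal L$ on $\mathbb R\times(0,\infty)$. If $\sup_{Q_\varrho(x_0,t_0)}|u|=O(\varrho^n)$ for every $n$, then $u(\cdot,t_0)\equiv0$.

We also use the control representation for viscosity subsolutions [BC, Ch. III].

**(DP)** Let $Z,F$ be continuous, with $Z_t\le v|Z_x|+F$ in the viscosity sense, on a cylinder containing the cone $\{|x-x_0|\le v(t_0-t),\ t_1\le t\le t_0\}$. Then some curve with $|\dot X|\le v$ and $X(t_0)=x_0$ satisfies
$$Z(x_0,t_0)\le Z(X(t_1),t_1)+\int_{t_1}^{t_0}F(X(t),t)\,dt.$$

## 3. Properties of every solution

Extend $\rho$ and $\kappa-x$ by odd reflections across the walls. Both become $4$-periodic, and $\kappa\pm\rho$ remain nondecreasing. Let $V(c)=\tau c$ on $[-1,1]$, extended by even reflections. Put
$$f=V(\kappa),\qquad r=\rho_x,\qquad A=r-f,\qquad J=\rho_t .$$
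Uniqueness for the Dirichlet heat equation gives
$$\rho(t)=G_t*\rho^0-\int_0^t\partial_xG_{t-s}*f(s)\,ds.\tag{3.1}$$
Hence $J=A_x$ and $A_t-A_{xx}=-f_t$ in distributions on $\mathbb R\times(0,\infty)$.

**Lemma 4.**

1. On $\mathbb R\times(0,\infty)$ we have $A\in\mathcal L$, $\rho\in C^1$ and $|\kappa_t|\le|J|$.
2. $\|J(t)\|_{L^1(I)}\le Ct^{-1/2}$ and $\|J(t)\|_\infty\le Ct^{-1}e^{-\gamma t}$, with constants depending only on $\tau$.
3. If $A^0$ is Lipschitz, then $J$ is bounded and $r$ is continuous up to $t=0$. If $A^0$ is constant, the solution is stationary.

*Proof.* Suppose $\phi\in C^1$ touches $\kappa$ from either side at a point of $I\times(0,\infty)$. Monotonicity of $\kappa\pm\rho$ then gives $\phi_x\ge|r|$ there.

*The bound on $\kappa_t$.* Let $x_0\in I$, $t_0>0$, $\kappa(x_0,t_0)>-1$ and $M>|J(x_0,t_0)|$. Let $[a,x_0]$ be the largest interval ending at $x_0$ on which $\kappa(\cdot,t_0)$ is constant. Then $a>-1$. If $a<x_0$, then $r=0$ and $J=A_x=0$ on this interval.

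We can therefore choose $-1<a'<a$, $x_0<b'<1$ and $h>0$ such that $|J|<M$ on $[a',b']\times[t_0,t_0+h]$, and $\kappa(a',t)<\kappa(x_0,t_0)$ at these times. Take a smooth $\chi$ with
$$\chi'>0,\qquad \chi>\max\{\kappa(\cdot,t_0),\kappa(x_0,t_0)\},\qquad \chi(b')>1,$$
and with $\chi(x_0)$ arbitrarily close to $\kappa(x_0,t_0)$. A positive maximum of $\kappa-\chi-M(t-t_0)$ on this rectangle would give $M\chi'\le rJ<M\chi'$.

So the upper right time derivative of $\kappa$ is at most $|J|$ wherever $\kappa>-1$. By continuity, $\kappa(x,t)-\kappa(x,s)\le\int_s^t|J|$ for $0<s<t$. The lower bound is symmetric. Thus $A\in\mathcal L$ away from the walls.

*The walls.* By (3.1) and the Calderón–Zygmund estimate, $A\in L^p_{\rm loc}$ for all $p<\infty$. Let $d$ be the distance to the walls. By (L1) and Hölder's inequality with $p=30$, we get $|J|\le Cd^{-11/10}$ locally uniformly in $t>0$. Hence
$$|f(x,t)-f(x,s)|\le C\min\{1,|t-s|d^{-11/10}\}\le C|t-s|^{2/3}d^{-11/15}.$$
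So $f$ is locally $C^{2/3}$ in time with values in $L^{5/4}(\mathbb R/4\mathbb Z)$. By (3.1),
$$A(t)=\partial_xG_t*\rho^0-G_t*f(t)-\int_0^t\partial_x^2G_{t-s}*(f(s)-f(t))\,ds .$$
Since $\|\partial_x^3G_s\|_1\le Cs^{-3/2}$, we obtain $A_x\in L^{5/4}_{\rm loc}$ across the walls. Then $f_t\in L^{5/4}_{\rm loc}$, and part 1 follows.

*Part 2.* We have $\|A(t)\|_{L^1(I)}\le2+2|\tau|$. For $t\le2$, apply (L1) with $\ell=\sqrt t/2$, and integrate in $x$ for the $L^1$ bound. For $t\ge1$, Harnack's inequality contracts the oscillation of the periodic function $A$ by a fixed factor per unit time. Apply (L1) again.

*Part 3.* Now $\rho^0_x$ is bounded, so (3.1) gives $\|A\|_{L^2(I\times(0,t))}\le C\sqrt t$. By (L1), $|J|\le Ct^{-3/4}$ for $t\le1$. We may therefore integrate by parts to get
$$A(t)=G_t*A^0-\int_0^tG_{t-s}*f_s\,ds.$$
This gives continuity at $t=0$, together with
$$\|J(t)\|_\infty\le\|A^0_x\|_\infty+C\int_0^t(t-s)^{-1/2}\|J(s)\|_\infty\, ds .$$
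Iterating this inequality proves part 3. ∎

Consequently, if $\phi\in C^1$ touches $\kappa$ from above at a point with $t>0$, there is $m\in[-1,1]$ with
$$r=m\phi_x,\qquad \phi_t\le mJ.\tag{3.2}$$
For contact from below, the inequality is reversed. Indeed, if $\phi_x>0$ this is the equation, and if $\phi_x=0$ it follows from $|\kappa_t|\le|J|$. On a wall, $\phi_t=J=0$. As usual, contact relative to earlier times is enough.

**Lemma 5 (doubling).** Consider two solutions, possibly equal. Let $\Xi(x,y,t,a,b)$ be $C^1$ with $\Xi_a>0>\Xi_b$. Suppose $\Xi(x,y,t,\kappa_1(x,t),\kappa_2(y,t))$ has a local maximum, relative to earlier times, at a point with $t>0$. Then there are $m_1,m_2\in[-1,1]$ such that at this point
$$r_1(x)=-m_1\frac{\Xi_x}{\Xi_a},\qquad r_2(y)=-m_2\frac{\Xi_y}{\Xi_b},\qquad \Xi_t+\Xi_am_1J_1(x)+\Xi_bm_2J_2(y)\ge0 .$$

*Proof.* Make the maximum strict, replace $\kappa_2(y,t)$ by $\kappa_2(y,s)$, and subtract $(t-s)^2/\eta$. At a nearby maximum, the implicit function theorem gives test functions for $\kappa_1$ and $\kappa_2$. Combine the two relations (3.2) and let $\eta\to0$. ∎

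## 4. Compactness and proof of Theorem 1

**Lemma 6.** A sequence of solutions with uniformly convergent data has a subsequence that converges uniformly on $\bar I\times[0,\infty)$ to a solution.

*Proof.* By Lemma 4, $(\kappa\pm\rho)(t)$ differs from its initial value by at most $C\sqrt t$ in $L^1(I)$. These functions are monotone and the data are equicontinuous. So the initial values are attained in the sup norm, uniformly along the sequence.

For $K\ge2$ put $E_K(t)=\max_{y\le x}\{\kappa(x,t)-\kappa(y,t)-K(x-y)\}$. At a positive maximum both slopes equal $K$. Hence Lemma 5 gives, for $t\ge t_1>0$,
$$E_K(t)\le E_K(t_1)+\frac2K\int_{t_1}^\infty\|rJ\|_\infty\, ds\le E_K(t_1)+\frac{C(t_1)}K .$$
Choosing first $t_1$ small and then $K$ large makes $\sup_tE_K(t)$ uniformly small. So $\kappa$ is equicontinuous in $x$, and so is $\rho$, since $|\rho_x|\le\kappa_x$.

Lemma 4 gives equicontinuity in time and uniform control as $t\to\infty$. By (L1), a subsequence of $A$ and $J$, and hence of $r$, converges locally uniformly for $t>0$. The limit is a solution by the stability of viscosity solutions. ∎

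*Proof of Theorem 1.* Approximate the initial measures $\theta^\pm$ weakly by probability densities in $C_c^\infty(I)$. Their distribution functions converge uniformly. The theorem of [IJM2] and Lemma 6 give existence.

Exponential convergence follows from $|\rho_t|,|\kappa_t|\le|J|$ and Lemma 4. In the limit, $A$ is constant. A stationary solution has $A_x=J=0$. Conversely, an admissible pair with constant $A$ satisfies both equations. ∎

## 5. Lower bounds on the total density

**Lemma 7.** There is $\varepsilon\in(0,1/100)$, depending only on $\tau$, with the following properties.

**(a)** If $A^0$ is Lipschitz and (H1) holds at $x_0$, then $\kappa_x\ge c'>0$ near $(x_0,0)$.

**(b)** Let $\ell\le\varepsilon$ and $\ell^2<t_0$. If $|J-J_*|\le\varepsilon|J_*|$ on $Q_\ell(x_0,t_0)$ for a constant $J_*\ne0$, then $\kappa_x(\cdot,t_0)\ge\varepsilon\ell|J_*|/2$ near $x_0$.

*Proof.* We work in a box $[x_0-a,x_0+a]\times[t_1,t_0]$ on which $|J|\le M$. For $y<x$ put
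$$d=x-y,\qquad \Delta\kappa=\kappa(x,t)-\kappa(y,t),\qquad \bar r=\frac{\rho(x,t)-\rho(y,t)}d,$$
$$P=\Theta(t)^2-\tilde r^2,\qquad K=(\bar r^2+P)_+^{1/2},\qquad D=dK .$$
The functions $\Theta$ and $\tilde r$ are chosen as follows.

In (a) we may assume $r(x_0,0)=0$, since otherwise $\kappa_x\ge|r|$ suffices. Take $t_1=0$, $\tilde r=0$ and $\Theta=c/2-C_1t$, with $C_1$ large. Choose $a$, and then $t_0$, so small that $\kappa^0_x\ge c$, $\Theta\ge c/4$ and $|r|\le\varepsilon\Theta$ in the box.

In (b), divide $\rho$ by $J_*$ and $\kappa$ by $|J_*|$, so that $J_*=1$. This preserves the Lipschitz constant of $V$. The cylinder meets no wall, so $V$ is affine on the relevant range. Take
$$a=\ell/2,\quad M=2,\quad t_1=t_0-\varepsilon^2\ell^2,\quad \Theta=\sqrt{t-t_1},\quad \tilde r=A\big(\tfrac{x+y}2,t_1\big)+V(\kappa(x,t)).$$

In both cases put $v=2M/\Theta$. We may assume $\int_{t_1}^{t_0}v\le a/4$. Let
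$$\chi(x,t)=N\Big(|x-x_0|+\int_{t_1}^tv-\frac a2\Big)_+^2,$$
so that $\chi_t=v|\chi_x|$. We claim that, for large $N$,
$$D-\Delta\kappa\le\chi(x,t)+\chi(y,t).\tag{5.1}$$

This holds at $t=t_1$, at $d=0$, and on the sides of the box. If it fails, consider a positive maximum of the difference. There $\int_y^x|r|\le\Delta\kappa<dK$. Hence $P>0$ and $|\tilde r|<\Theta$.

In case (b), for $\xi\in[y,x]$,
$$r(\xi)=\bar r+\xi-\tfrac{x+y}2+O(\varepsilon d+dK),\qquad \bar r-\tilde r=O(\varepsilon\Theta+\varepsilon d+dK).$$
The second estimate uses (L2). Since $d\le\varepsilon$, the first estimate and $\int_y^x|r|<dK$ give $d\le5K$. The second estimate and $K\le\Theta+|\bar r|$ then give $K\le3\Theta$. Therefore
$$d\le15\Theta,\qquad \bar r-\tilde r=O(\varepsilon\Theta),\qquad r(x)-\bar r,\ \ \bar r-r(y)=\tfrac d2+O(\varepsilon d).\tag{5.2}$$

Now treat $\kappa(x,t)$ as an independent variable in $D$. Then
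$$KD_x=\bar r\,r(x)+P-d\tilde r\tilde r_x,\qquad -KD_y=\bar r\,r(y)+P+d\tilde r\tilde r_y,$$
$$KD_t=\bar r\,(J(x)-J(y))+d\Theta\Theta' .$$
In both cases, each of $K$, $D_x$ and $-D_y$ equals $\Theta(1+O(\varepsilon))$, and $|r(x)|,|r(y)|\le C\Theta$. In (a), $D_\kappa=0$. In (b), $D_\kappa=O(d)$ and $\tilde r_x=\tilde r_y=\frac12+O(\varepsilon)$.

Lemma 5 gives $m,m'\in[-1,1]$ with
$$mD_x=(1-D_\kappa)r(x)+m\chi_x(x),\qquad m'|D_y|=r(y)-m'\chi_x(y),$$
$$\chi_t(x)+\chi_t(y)\le D_t-(1-D_\kappa)mJ(x)+m'J(y).$$
The contributions of $\chi_x$ are absorbed by $\chi_t$. This leaves
$$0\le \frac{d\Theta\Theta'}K-J(x)T_1-J(y)T_2+CM|D_\kappa|,\tag{5.3}$$
where
$$T_1=\frac{r(x)}{D_x}-\frac{\bar r}K=\frac{P(r(x)-\bar r)+d\bar r\tilde r\tilde r_x}{K^2D_x},$$
$$T_2=\frac{\bar r}K-\frac{r(y)}{|D_y|}=\frac{P(\bar r-r(y))+d\bar r\tilde r\tilde r_y}{K^2|D_y|}.$$

In (a), the oscillation of $r$ on $[y,x]$ is at most $Md+|\tau|\Delta\kappa\le Cd$. So the right side of (5.3) is at most $d(C-C_1/2)$, with $C$ independent of $C_1$. This is negative for large $C_1$.

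In (b), (5.2) gives $T_i=\frac d{2\Theta}(1+O(\varepsilon))$. So the right side of (5.3) equals $\frac d\Theta(-\frac12+O(\varepsilon))<0$.

This proves (5.1). Thus $\Delta\kappa\ge dK$ near $x_0$. In (a), $K\ge\Theta$, which finishes that case. In (b), take $t=t_0$ and $d\le\Theta$. If $\Delta\kappa<d\Theta/2$, then $|\bar r|<\Theta/2$ and $\bar r-\tilde r=O(\varepsilon\Theta)$. This gives $K>\Theta/2$, a contradiction. ∎

## 6. The flux at small times

In this section $A^0$ is Lipschitz, and constants may depend on the solution. For small $\delta>0$ write $L=\log(1/\delta)$.

**Lemma 8.** Assume (H2) at $x_*$. Let $z_n=(x_n,t_n)\to(x_*,0)$ with $t_n>0$, and let $\delta_n\to0$. Put
$$\ell_n=\max\{t_n,\sqrt{t_n/L_n}\},\qquad M_n=\sup_{Q_{\ell_n}(z_n)}|J|,$$
and assume $M_n\ge\delta_n$. Then a subsequence of $M_n^{-1}J(x_n+\ell_nx,t_n+\ell_n^2s)$ converges uniformly on $Q_{3/2}(0,0)$ to a caloric function $H$ with $(H,H_x)(0,0)\ne(0,0)$.

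*Proof.* We drop the index from $t,\ell,\delta$. Note that $\ell^2/t\to0$.

*Step 1: representation.* We have $J_t=J_{xx}-(gJ)_x$ for a measurable $g$ with $|g|\le|\tau|$. This is the forward equation of the diffusion $dX=g\,dt+\sqrt2\,dW$, which is well posed and strong Markov [SV]. Its solutions are $x$-derivatives of functions in $\mathcal L$, so (L1) applies to them.

Let $v_-,v_+,v_o$ be the solutions whose data are $|A^0_x|$ restricted to $(a,x_*)$, $(x_*,b)$ and $\mathbb R\setminus(a,b)$, respectively. For suitable signs, $\hat J=\pm v_+\pm v_-$ satisfies $|J-\hat J|\le v_o$. Put $v=v_++v_-$.

Write $v_\pm(E,s)$ for the integral over $E$ at time $s$. For an interval $E_1$ lying to the left of an interval $E_2$, set
$$\mathcal D(E_1,E_2,s)=v_-(E_1,s)v_+(E_2,s)-v_-(E_2,s)v_+(E_1,s).$$
The Karlin–McGregor formula [KM] for two independent copies of $X$ gives
$$\mathcal D=\iint v_-(\xi_1,0)\,v_+(\xi_2,0)\ \mathbb P_{\xi_1,\xi_2}\big(\text{no meeting up to }s,\ X_s^i\in E_i\big)\,d\xi_1d\xi_2\ \ge0 .$$
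Without drift, the density of the non-meeting pair is
$$G_s(x_1-\xi_1)\,G_s(x_2-\xi_2)\,\big(1-e^{-(x_2-x_1)(\xi_2-\xi_1)/2s}\big).\tag{6.1}$$

Let $p$ and $p_0$ be the probabilities, with and without drift, of an event determined by time $s\le1/2$. For any initial law, Girsanov's theorem and Hölder's inequality with exponent $1/s$ give
$$p\le Cp_0^{1-s},\qquad p_0\le Cp^{1-s}.\tag{6.2}$$
In particular $p$ and $p_0$ are comparable whenever $p_0\ge e^{-C/s}$.

*Step 2: two consequences.* Consider intervals of length $\ell$ lying in time slices of $Q_{8\ell}(z_n)$. Let $\alpha_\pm$ be the distance from $x_*$ to $\operatorname{supp}v_\pm(\cdot,0)$. Let $\alpha_o=\min\{x_*-a,b-x_*\}$, so that $\alpha_o>\min\alpha_\pm$. Since $\ell\ge t$, (6.1) and (6.2) give
$$v_i(E,s)\le e^{-(\alpha_i^2+o(1))/4t}\quad(i=+,-,o),\qquad \mathcal D\ge e^{-(\alpha_+^2+\alpha_-^2+o(1))/4t}.$$
For either choice of sign,
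$$\mathcal D=v_\pm(E_1)\,(v_+-v_-)(E_2)-v_\pm(E_2)\,(v_+-v_-)(E_1).$$
Also $|v_+-v_-|\le|\hat J|$. Choosing the sign with the larger $\alpha_\pm$, we get
$$\sup_{Q_\ell}|\hat J|\ge e^{-(\min\alpha_\pm^2+o(1))/4t}.$$
By (L1), it follows that
$$\sup_{Q_{2\ell}}v_o=o(M_n),\qquad \sup_{Q_\ell}|\hat J|=(1+o(1))M_n.\tag{6.3}$$

Next let $F,F'$ be any two values of $\ell^{-1}v(E,s)$, or any two values of $\ell^{-2}\mathcal D(E_1,E_2,s)$. Then
$$F\le C(F'+\delta^8).\tag{6.4}$$
By (6.2) it suffices to check this without drift. Fix $K=12+b-a$. For $|\xi-x_n|\le Kt/\ell$, the values of $G_s(x-\xi)$ on $Q_{8\ell}$ are mutually comparable. The mean of the last factor of (6.1) over $E_1\times E_2$ is comparable to $\min\{1,\ell(\xi_2-\xi_1)/t\}$. Finally, $t/\ell=\min\{1,\sqrt{tL}\}$. So starting points with $|\xi-x_n|>Kt/\ell$ either do not occur or contribute $O(\delta^8)$.

*Step 3: compactness.* Pass to the rescaled variables, and let $\bar M$ be the mean of $v(\cdot,0)$ on $[0,1]$. By (6.4) and (L1), $v\le C(\bar M+\delta^8)$ on $Q_4$. Hence $\bar M\ge c\delta$ by (6.3).

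Along a subsequence, $v/\bar M$ converges uniformly to a caloric function $\bar H\ge0$. By (6.4), $\bar H$ has positive mass at each time. So $\bar H>0$ on $Q_3$.

The function $U=v_+/v$ is nondecreasing in $x$, because $\mathcal D\ge0$ and $\mathcal D$ is the integral of $v(x_1)v(x_2)(U(x_2)-U(x_1))$. Apply (6.4) to the pairs $([-3,-2],[2,3])$ and $([-1,0],[0,1])$. For $-4\le s\le0$ this gives
$$U(2,s)-U(-2,s)\le C\eta,\qquad \eta:=U(1,0)-U(-1,0)+\delta^6 .$$
Fix a nonzero $\phi\ge0$ in $C_c^\infty(-1,1)$, and let $u(s)=\int v_+\phi\big/\int v\phi$. Then
$$u'(s)\int v\phi=\int v\,(U-u)(\phi''+\ell g\phi').$$
So $|u'|\le C\eta$, and therefore $\operatorname{osc}_{Q_2}U\le C\eta$.

Now $\hat J$ equals either $\pm v$ or $\pm v(2U-1)$. In the second case, (6.3) gives $|2U-1|\le CM_n/\bar M$ on $Q_1$, so $\eta\le CM_n/\bar M+\delta^6$. In both cases $|\hat J|\le CM_n$ on $Q_2$, since $\bar M\le C$ and $\delta\le M_n$. Thus a subsequence of $J/M_n$ converges on $Q_{3/2}$ to a caloric $H$ with $\sup_{Q_1}|H|=1$.

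*Step 4: nondegeneracy.* The quotient $k=H/\bar H$ is monotone in $x$ and solves $k_t=k_{xx}+2(\bar H_x/\bar H)k_x$. Suppose $H=H_x=0$ at the origin. Then $k=k_x=0$ there. The strong maximum principle gives $k_x\equiv0$, and hence $k\equiv0$. This contradicts $\sup_{Q_1}|H|=1$. ∎

**Proposition 9.** Assume (H). There is $\sigma>0$ with the following property. For $\delta\le\sigma$ and $z_0=(x_0,t_0)$ with $0<t_0\le\sigma$, there is $\ell_0\in[\sigma\sqrt{t_0/L},\sqrt{t_0}/8]$ for which (I) or (II) holds.

**(I)** With $M=\sup_{Q_{\ell_0}(z_0)}|J|$, either $M\le\delta$, or $\kappa_x\ge\sigma M\ell_0$ on $Q_{\ell_0}(z_0)$.

**(II)** There is $\beta\ne0$ such that, for each $s\in[t_0-\ell_0^2,t_0]$, the function $J(\cdot,s)$ has a zero $\zeta=\zeta(s)$ with $|\zeta-x_0|\le\ell_0$. On $Q_\varrho(\zeta,s)$, for all $\varrho\le4\ell_0$,
$$\begin{aligned}|J-\beta(x-\zeta)|&\le\tfrac\varepsilon3|\beta|\varrho,\\ \big|A-A(\zeta,s)-\beta\big(\tfrac12(x-\zeta)^2+t-s\big)\big|&\le\tfrac\varepsilon3|\beta|\varrho^2.\end{aligned}\tag{6.5}$$

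*Proof.* Otherwise there are counterexamples $z_n,\delta_n$ for a sequence $\sigma_n\to0$. By periodicity and reflection we may assume $z_n\to(x_*,0)$ with $x_*\in\bar I$.

If (H1) holds at $x_*$, then Lemma 7(a) and the boundedness of $J$ give (I). Assume (H2). If $M_n\le\delta_n$ for a large $n$, then (I) holds. So we may take a limit $H$ from Lemma 8.

If $H(0,0)\ne0$, Lemma 7(b) gives (I) with $\ell_0=c\ell_n$, for a small fixed $c$.

Suppose instead that $H(0,0)=0$, so that $\beta_0=H_x(0,0)\neq0$. In the rescaled variables, $J=\beta_0x+O(c^2)+o(1)$ on $Q_{2c}$. For small $c$ and large $n$, there is thus a zero $\zeta(s)\in(-c,c)$ for each $s\in[-c^2,0]$.

Apply (L1) and (L3) with $\alpha=1/2$ at this zero. This gives the two expansions in (6.5) with a coefficient $\beta(s)$ and errors $C\varrho^{3/2}$ and $C\varrho^{5/2}$. Here $C$ is independent of $n,c,s$. Evaluating at $x=\zeta\pm c$ gives $|\beta(s)-\beta_0|\le C\sqrt c+o(1)$. So (II) holds with $\ell_0=c\ell_n$, for small fixed $c$.

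Each case contradicts the choice of $z_n$. ∎

## 7. Comparison of two solutions

Consider two solutions with the same datum, which satisfies (H). Let
$$N(t)=\|\kappa_1(t)-\kappa_2(t)\|_\infty .$$
Assume $N\le\delta$ on $[0,T]$, with $T\le1$. All cylinders below lie in $\{0<t\le T\}$, and constants are independent of $\delta$ and $T$. Put
$$w=\rho_1-\rho_2,\qquad B=A_1-A_2 .$$
For small $\ell$ put
$$\lambda=\log(1/\ell),\qquad \nu=\sqrt L+\lambda^2,\qquad e(\ell)=\ell\nu+\ell^2\lambda L .$$
The function $e$ is increasing, and $\sum_{i\ge0}e(2^{-i}\ell)\le Ce(\ell)$. For fixed $c>0$,
$$e\Big(\sqrt{c/(L\log L)}\Big)\to c/2\qquad\text{as }\delta\to0.\tag{7.1}$$

**Lemma 10.** We have $\operatorname{osc}_{Q_\ell}w\le C\delta\ell\lambda$. If $|\dot X|\le K/\ell$ on a time interval of length at most $\ell^2$, then on that interval
$$\int|B(X(t),t)|\,dt\le C_K\,\delta\ell^2(\sqrt L+\lambda).$$

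*Proof.* Extend $F=f_1-f_2$ by zero to $t<0$. Then $|F|\le C\delta$ and $|F_t|\le C$. Let $s_j=2^{-j}$. Take $\varphi\in C_c^\infty(1/2,2)$ with $\sum_{j\ge0}\varphi(s/s_j)=1$ on $(0,1]$, and put
$$W_j(t)=-\int\varphi(s/s_j)\,G_s*F(t-s)\,ds.$$
By (3.1), $w=\sum\partial_xW_j$ and $B=\sum\partial_tW_j$. Moreover
$$|\partial_x^a\partial_t^bW_j|\le C\delta s_j^{1-b-a/2},\qquad |\partial_tW_j|\le Cs_j.$$
Hence $\operatorname{osc}_{Q_\ell}\partial_xW_j\le C\delta\min\{\sqrt{s_j},\ell\}$, which proves the first claim.

Let $b_j(t)=(\partial_tW_j)(X(t),t)$. The terms with $s_j\ge\ell^2$ or $s_j\le\delta$ sum to $O(\delta\lambda)$. There are $O(L)$ other terms, and they satisfy
$$|b_j|\le C\delta,\qquad |b_j'|\le C\delta/s_j,\qquad b_j=\frac d{dt}\big[W_j(X(t),t)\big]+O\big(\delta\sqrt{s_j}/\ell\big).$$
For $i\le j$ among these, integration by parts gives
$$\Big|\int b_ib_j\Big|\le C\delta^2\ell^2\Big(\frac{s_j}{s_i}+\frac{\sqrt{s_j}}\ell\Big)\le C\delta^2\ell^2\,2^{-(j-i)/2}.$$
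So the square of their sum has integral at most $C\delta^2\ell^2L$. Apply the Cauchy–Schwarz inequality. ∎

The next lemma is the main estimate. Its density hypothesis concerns only values of $\kappa_2$ near one level.

**Lemma 11.** Given $c_1\in(0,1)$, there are $\vartheta,c_2,C>0$ such that the following holds for small $\delta$. Let $\ell^2\le c_2/(L\log L)$, and suppose $|J_2|\le M\le1/c_1$ on $Q_\ell(z_0)$. Put $\omega=c_1M\ell$. Assume that either $\omega\le\delta$ or
$$\partial_x\kappa_2\ge\omega\quad\text{on }Q_\ell(z_0)\cap\{|\kappa_2-\kappa_2(z_0)|<\omega\}.\tag{7.2}$$
Then there is $z'=(x',t_0-\vartheta\ell^2)\in Q_\ell(z_0)$ with
$$(\kappa_1-\kappa_2)(z_0)\le(\kappa_1-\kappa_2)(z')+C\delta e(\ell),\qquad |\kappa_2(z')-\kappa_2(z_0)|\le \frac{C\omega}{\sqrt L}.$$

*Proof.* By (L2), $\operatorname{osc}_{Q_{\ell/2}}A_2\le C\omega$. Apply (L1) to $A_1-A_2(z_0)$, using Lemma 10 on vertical lines. This gives
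$$|J_1|\le C(\omega+\delta\nu)/\ell\quad\text{on }Q_{\ell/4}.$$
If $\omega\le\delta\nu$, take $x'=x_0$ and use $|\partial_t\kappa_i|\le|J_i|$.

Assume from now on that $\omega>\delta\nu$. Then $|J_1|\le CM$ on $Q_{\ell/4}$, and
$$\delta\le\omega L^{-1/2},\qquad \delta\lambda\le\omega L^{-1/4}.\tag{7.3}$$

*Step 1: the test function.* Put $\Omega=\omega+|r_2(z_0)|$. On the part of the set in (7.2) that lies in $Q_{\ell/2}$, we have $|r_2-r_2(z_0)|\le C\omega$. So on that part
$$\partial_x\kappa_2\ge\max\{\omega,|r_2|\}\ge c\,\Omega.\tag{7.4}$$

Let $\tilde A$ be the backward time average of $A_2$ over a time $\delta^2\ell^2$. It is $C^1$. By (L2), on $Q_{\ell/4}$,
$$|\tilde A-A_2|\le\delta,\qquad|\tilde A_x|\le M,\qquad|\tilde A_t|\le CM(\ell^{-1}+L).$$
Let $\tilde V$ be smooth, with $|\tilde V-V|\le\delta$ and $|\tilde V'|\le|\tau|$. Put $a_0=\kappa_1(z_0)$ and
$$R(x,t,a)=\tilde A(x,t)+\tilde V(a),\qquad \psi=w-w(z_0),$$
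$$\mu=C_1\delta\ell\lambda,\qquad \Gamma(x,t,a)=\mu\Omega-R\psi .$$

Evaluate these at $a=\kappa_1(x,t)$ on the set
$$\mathcal U=Q_{\ell/4}\cap\{|\kappa_1-a_0|\le\omega/4\}.$$
There $|R|\le C\Omega$. By Lemma 10, for large $C_1$ we have $|\psi|\le\mu$ and $\mu\Omega/2\le\Gamma\le2\mu\Omega$.

Choose $\varphi\in C^1(\mathbb R)$ vanishing on $(-\infty,0]$, with $0\le\varphi'\le1/4$ and $\varphi(s)\ge s/4-\delta$. For a constant $C_*$ fixed below, let
$$\chi(a,t)=\varphi\big(|a-a_0|+C_*M(t-t_0)\big).$$
Then $\chi_t=C_*M|\chi_a|$. With $d_0=C_2\mu/\Omega$, define on $\mathcal U$
$$Z_0(x,t)=\max_{0\le d\le d_0}\big\{\kappa_1(x,t)-\kappa_2(x+d,t)+2\sqrt{\Gamma d}\big\}-\chi(\kappa_1(x,t),t).$$

By (7.3), $d_0<\ell/4$ for small $\delta$. By (7.4),
$$\kappa_2(x+d,t)-\kappa_2(x,t)\ge\min\{c\Omega d,\omega/2\}.$$
So for large $C_2$ and small $\delta$, every maximizer has $d<d_0$, and $y=x+d$ satisfies
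$$0\le\kappa_2(y,t)-\kappa_2(x,t)\le2\sqrt{\Gamma d}\le C\mu\le\delta .$$
In particular (7.4) holds near $y$, and
$$0\le Z_0-(\kappa_1-\kappa_2-\chi)\le C\mu.\tag{7.5}$$

*Step 2: a differential inequality.* Let $\phi$ touch $Z_0$ from above at an interior point of $\mathcal U$, and let $d$ be a maximizer there. Suppose first that $d>0$. Apply Lemma 5 to
$$\Xi=a-b+2\sqrt{\Gamma(x,t,a)\,(y-x)}-\chi(a,t)-\phi(x,t).$$
The slope of $\kappa_2$ at $y$ is $p=\sqrt{\Gamma/d}$. So $p\ge c\Omega$ and $M/p\le C/\ell$. Moreover
$$\Xi_a=1+\frac{\Gamma_a}p-\chi_a\in\big[\tfrac12,\tfrac32\big],\qquad \Xi_a\,r_1(x)=m_1\Big(p-\frac{\Gamma_x}p+\phi_x\Big).$$

Since $\Gamma_t=-R\,(J_1-J_2)(x)-\psi\tilde A_t$, the inequality of Lemma 5 becomes
$$\phi_t+\chi_t\le J_1(x)\Big(\Xi_am_1-\frac Rp\Big)+\frac{RJ_2(x)-r_2(y)J_2(y)}p-\frac{\psi\tilde A_t}p.\tag{7.6}$$
The difference $J_1-J_2$ has cancelled.

For the first term on the right, use
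$$|R-r_1(x)|\le|B|+2\delta,\qquad|\Gamma_a|\le C\mu,\qquad |\Gamma_x|/p\le C(|B|+\delta+\mu/\ell),$$
together with
$$\Big|\Xi_am_1-\frac{r_1(x)}p\Big|\le C|\Xi_a-1|+\frac2p\Big(\frac{|\Gamma_x|}p+|\phi_x|\Big).$$
So the first term is at most
$$CM|\chi_a|+\frac C\ell\big(|\phi_x|+|B|+\delta\lambda\big).$$

For the second term, we have $|R-r_2(y)|\le Md+C\delta$, $|r_2(y)|\le p$, and $d\le C_2\mu/\omega$. Since $\mu/\omega\ge\delta$, (L2) gives
$$|J_2(x)-J_2(y)|\le C(\mu/\ell)(\ell^{-1}+L).$$
So the second term is at most $C\delta\lambda(\ell^{-1}+L)$. The same bound holds for the third term.

These constants do not depend on $C_*$. For large $C_*$ we obtain
$$\phi_t\le\frac{C_*}\ell\Big(|\phi_x|+|B|+\delta\lambda(1+\ell L)\Big).\tag{7.7}$$

If $d=0$, make the maximum of $\Xi$ strict, add $\eta\log(y-x)$, and let $\eta\to0$. Both slopes tend to infinity, so $m_1,m_2\to0$. We get $\phi_t+\chi_t\le0$, and (7.7) again holds.

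*Step 3: conclusion.* Where $|\kappa_1-a_0|=\omega/4$, we have $\chi\ge\omega/20$ for small $\delta$, and hence $Z_0<-2\delta$. Define $Z=\max\{Z_0,-2\delta\}$ on $\mathcal U$, and $Z=-2\delta$ elsewhere. Then $Z$ is a continuous subsolution of (7.7) on $Q_{\ell/4}$.

Take $\vartheta=1/(32C_*)$. By (DP) and Lemma 10, some point $z'$ at time $t_0-\vartheta\ell^2$ satisfies
$$-\delta\le(\kappa_1-\kappa_2)(z_0)\le Z(z_0)\le Z(z')+C\delta e(\ell).$$
By (7.1), $Ce(\ell)<1$ if $c_2$ and $\delta$ are small. Hence $z'\in\mathcal U$ and $Z(z')=Z_0(z')$.

Now (7.5) gives the first assertion. It also gives $\chi\le4\delta$ at $z'$, so $|\kappa_1(z')-a_0|\le20\delta+C_*M\ell^2$. With (7.3) and $\ell\le L^{-1/2}$, this proves the second assertion. ∎

Fix $\sigma$ so that Proposition 9 holds for both solutions.

**Proposition 12.** There are $c_3,C_3>0$ such that, for small $\delta$ and $0<t_0\le T\le\sigma$,
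$$N(t_0)\le N(t_0-h)+C_3\,\delta\, e(\sqrt h)\qquad\text{if }0<h\le \frac{c_3}L\min\Big\{t_0,\frac1{\log L}\Big\}.$$

*Proof.* By symmetry it suffices to bound $(\kappa_1-\kappa_2)(z_0)$ from above. Apply Proposition 9 to the second solution, and drop its index. In case (I), one application of Lemma 11 with $\vartheta\ell^2=h$ is enough.

Consider case (II). Boundedness of $J$ gives $|\beta|\ell_0\le C$. Write $A_*(s)=A(\zeta(s),s)$. For $s'<s$, evaluate (6.5) at $(\zeta(s'),s')$ with $\varrho=\max\{|\zeta(s)-\zeta(s')|,\sqrt{s-s'}\}$. This gives
$$|\zeta(s)-\zeta(s')|\le\varepsilon\sqrt{s-s'},\qquad \frac{s-s'}2\le\frac{A_*(s)-A_*(s')}\beta\le2(s-s').\tag{7.8}$$

For $z=(x,s)\in Q_{\ell_0}(z_0)$ define
$$Y=x-\zeta(s),\qquad S=\frac{A_*(s)+V(\kappa(z))}\beta,\qquad \Lambda=Y^2+|S| .$$
By (6.5), $|r-\beta S|\le|\beta|Y^2$. Lemma 7(b), applied on $Q_{\varepsilon|Y|/3}(z)$ with $J_*=\beta Y$, gives $\kappa_x\ge c|\beta|Y^2$. Since also $\kappa_x\ge|r|$,
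$$\kappa_x\ge c|\beta|\Lambda\quad\text{on }Q_{\ell_0}(z_0).\tag{7.9}$$

*Permitted steps.* Suppose $Q_\ell(z)\subset Q_{\ell_0}(z_0)$ and
$$\ell\le\ell(z):=\tfrac1{10}\max\{\delta,\sqrt{\Lambda(z)}\}.$$
We check the hypotheses of Lemma 11 on $J$ and $\kappa_x$, with $M=2|\beta|(|Y(z)|+\ell)$ and a small fixed $c_1$.

The bound $|J|\le M\le 1/c_1$ follows from (6.5). If $\ell\le\delta$, then $\omega\le\delta$. Otherwise $\ell^2\le\Lambda(z)/100$ and $\omega\le c_1|\beta|\Lambda(z)$. On the set in (7.2), (7.8) shows that $Y$ differs from $Y(z)$ by at most $2\ell$, and $S$ from $S(z)$ by at most $2\ell^2+|\tau|\omega/|\beta|$. So on that set
$$\Lambda\ge\frac{\Lambda(z)}2-6\ell^2-\frac{|\tau|\omega}{|\beta|}\ge\frac{\Lambda(z)}4 .$$
Thus (7.2) follows from (7.9).

*The chain.* Starting at $z_0$, apply Lemma 11 repeatedly with $\ell_j=\ell(z_j)$, and set $z_{j+1}=z_j'$. Shorten the last step so that it ends at time $t_0-h$. Then $\vartheta\ell_j^2\le h$ for all $j$, so the restriction on $\ell$ in Lemma 11 holds for small $c_3$.

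For an unshortened step, $\omega_j\le C|\beta|\ell_j^2$. Hence (7.8) and the second assertion of Lemma 11 give
$$S(z_j)-S(z_{j+1})\ge\frac\vartheta2\ell_j^2-\frac{C\ell_j^2}{\sqrt L}\ge\frac\vartheta4\ell_j^2,\qquad |S(z_j)|\le100\,\ell_j^2 .$$

So $S$ decreases along these steps. Any such step with $\ell_j\in[\ell,2\ell]$ starts with $|S|\le400\ell^2$ and lowers $S$ by at least $\vartheta\ell^2/4$. Therefore each dyadic range of step sizes occurs at most $2+3200/\vartheta$ times. It follows that
$$\sum_j\ell_j\le C\sqrt h,\qquad\sum_je(\ell_j)\le Ce(\sqrt h).$$

The first bound holds for every partial chain. For small $c_3$, it shows by induction that all the cylinders stay inside $Q_{\ell_0}(z_0)$. The chain is finite because $\ell(z)\ge\delta/10$. Summing the first assertion of Lemma 11 along the chain completes the proof. ∎

## 8. Proofs of Theorem 2 and Corollary 3

### Short-time uniqueness under (H)

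Suppose $N\not\equiv0$ on $[0,\sigma]$. For large $n$, let $t_n$ be the first time at which $N=2^{-n}$. Then $0<t_{n+1}<t_n\le\sigma$. Take $\delta=2^{-n}$ and $T=t_n$.

By (7.1), fix $c_4\le c_3$ so that $C_3\,e\big(\sqrt{c_4/(L\log L)}\big)\le1/4$ for large $n$. Go backward from $t_n$ to $t_{n+1}$ in steps
$$h(t)=\frac{c_4}L\min\Big\{t,\frac1{\log L}\Big\},$$
shortening the last one. For $\ell=\sqrt{h(t)}$ we have $\lambda\le C(\log L+|\log t|)$. Hence
$$\frac{e(\ell)}{h(t)}=\frac{\sqrt L+\lambda^2}{\ell}+\lambda L\le C\,t^{-3/4}L\log L .$$
By Proposition 12, the last step costs at most $\delta/4$, and summing over all steps gives
$$\frac\delta2=N(t_n)-N(t_{n+1})\le\frac\delta4+C\delta\,L\log L\,\big(t_n^{1/4}-t_{n+1}^{1/4}\big).$$
Thus $t_n^{1/4}-t_{n+1}^{1/4}\ge c/(n\log n)$ for all large $n$. The left side is summable and the right side is not, a contradiction.

So $\kappa_1=\kappa_2$ on $[0,\sigma]$, and $\rho_1=\rho_2$ there by (3.1).

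Now suppose $A^0$ is Lipschitz, piecewise monotone and nonconstant. Then (H2) holds at every $x_*$: take $a$ and $b$ slightly beyond the ends of the maximal interval of constancy containing $x_*$, which may be a single point. If $A^0$ is constant, uniqueness follows from Lemma 4.

### Parts 2 and 1

Let $t_0>0$. Then $A(\cdot,t_0)\in C^1$. Suppose it is nonconstant. We show that every zero $x_0$ of $J(\cdot,t_0)$ is isolated.

Apply (L3), after rescaling, to $u=A-A(x_0,t_0)$. Start with $\alpha=1/2$, which (L1) allows. If $\Pi=0$, repeat with $\alpha+1$. By (L4), this process must reach a polynomial $\Pi\ne0$. A caloric polynomial is determined by one time slice. Hence
$$J(x,t_0)=(c+o(1))(x-x_0)^k$$
for some $c\ne0$ and some integer $k$, and the zero is isolated.

So $A(\cdot,t_0)$ is always Lipschitz and piecewise monotone. Short-time uniqueness therefore applies from every positive time. The set of times at which two solutions agree is closed, which proves part 2. Together with short-time uniqueness from $t=0$, this proves part 1.

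### Part 3

If $\tau=0$, then $\rho$ is unique and is smooth for $t>0$. Fix $0<t_1<T$ and $\eta'>0$. Maximize
$$\kappa_1(x,t)-\kappa_2(y,t)-\frac{(x-y)^2}{2\eta}-\eta't$$
over $t\in[t_1,T]$. Suppose the maximum has $t>t_1$. Both slopes equal $p=(x-y)/\eta$, and Lemma 5 gives $\eta'\le m_1J(x)-m_2J(y)$.

If $p\ne0$, the right side equals $\big((rJ)(x)-(rJ)(y)\big)/p\le C\eta$. If $p=0$, then $x=y$, and Lemma 7(b) forces $J(x)=0$. Both are impossible for small $\eta$.

Hence $\sup(\kappa_1-\kappa_2)(T)\le\sup(\kappa_1-\kappa_2)(t_1)$. Let $t_1\to0$ and exchange the two solutions. ∎

### Proof of Corollary 3

The first assertion follows from Lemma 6. That lemma also shows that the diameter of the set of solutions is an upper semicontinuous function of the datum. So its zero set is a $G_\delta$. This set is dense because it contains all data with smooth positive densities.

An equilibrium is the only solution with its datum, so it is Lyapunov stable by the first assertion. For every $\beta>|\tau|$, the pair
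$$\kappa=\frac{\sinh\beta x}{\sinh\beta},\qquad\rho=\tau\int_{-1}^x\kappa$$
is an equilibrium. The formal profile of [IJM2] is the limiting case $\beta=|\tau|$. Data of the class considered in [IJM2] come arbitrarily close to an equilibrium with $\beta>|\tau|$. Their solutions stay near that equilibrium for all time, so they do not converge to the formal profile. ∎
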